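\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\lk}{lk}

\title[Values of the osculating self-linking number]
{On the values of the osculating self-linking number of real algebraic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mikhalkin and Orevkov showed that the self-linking number of a real algebraic
link of degree $d$ in $\RP^3$, framed by its osculating planes, is at most
$d(d-2)/2$. This bound is attained only in genus $g\le d-3$. We find the sharp
bound, and the whole set of values, for $g\le 2d-8$ and for $g>d(d-3)/6+1$.
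\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

In this paper a \emph{real algebraic link} of degree $d$ and genus $g$ is the
non-empty real locus $L=\R A$ of a smooth irreducible non-planar curve
$A\subset\PP^3$ of that degree and genus, defined over $\R$. We assume that $L$
has no inflection points, so that it has an osculating plane at each point.
For an orientation $O$ of $L$, let $\osc(L,O)$ be the self-linking number of $L$
framed by these planes. It is the linking number of $L$ with its small shift
along the principal normal. Both curves represent the class $d\bmod 2$ in
$H_1(\RP^3)$, hence $\osc(L,O)\in\frac d2+\Z$.

Mikhalkin and Orevkov \cite{MOmw} studied \emph{$MW_\lambda$-links}, those on
which a version $w_\lambda$ of Viro's encomplexed writhe \cite{Viro} equals
$\pm\big((d-1)(d-2)/2-g\big)$. By \cite[Thms.~2 and 3]{MOmw}, these are exactly
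the links which meet every generic real plane in at least $d-2$ points, and they
exist if and only if $g\le d-3$. In \cite[Thm.~1]{MOosc} the same authors proved
that
$$
   |\osc(L,O)|\le d(d-2)/2,
$$
with equality precisely for $MW_\lambda$-links with a complex orientation (the
boundary orientation of a half of $A\setminus L$). This leaves open the maximum
for $g>d-3$, and also the question which smaller values occur. We answer both
questions in two ranges of the genus.

Let $\mu=\mu(d,g)$ be the least non-negative integer such that
$g\le\mu(d-2-\mu)$. By Castelnuovo's bound it exists and $\mu\le(d-2)/2$. Put
$$
   M(d,g)=\frac{d(d-2)}2-2\Big\lfloor\frac{\mu^2}4\Big\rfloor .
$$
Thus $M(d,g)$ is $d(d-2)/2$ for $g\le d-3$, and $d(d-2)/2-2$ for
$d-3<g\le 2d-8$. For the largest possible genus it is asymptotic to $3d^2/8$.

\begin{theorem}
Let $d$ and $g$ be the degree and genus of some smooth irreducible non-planar
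complex curve in $\PP^3$, and let $V(d,g)$ be the set of values of $\osc$ on
oriented real algebraic links of degree $d$ and genus $g$. Then:
\begin{enumerate}
\item[(a)] The numbers $\pm\big(d(d-2)/2-1\big)$ do not belong to $V(d,g)$.
If $g>d-3$, then $\max V(d,g)\le d(d-2)/2-2$.
\item[(b)] If $g\le 2d-8$ or $g>d(d-3)/6+1$, then $\max V(d,g)=M(d,g)$.
Moreover,
$$
  V(d,g)=\Big\{v\in\tfrac d2+\Z \;:\; |v|\le M(d,g),\ \
                |v|\ne \tfrac{d(d-2)}2-1\Big\}.
$$
\end{enumerate}
\end{theorem}

In particular, for each $d\ge4$ the theorem lists all values of $\osc$ in degree
$d$, and shows that each of them is attained on a rational knot. For
$5\le d\le10$ the two ranges in (b) contain every genus.

\begin{remark*}
We conjecture that $|\osc(L,O)|\le M(d,g)$ also holds in the remaining range
$2d-8<g\le d(d-3)/6+1$, but we have not been able to prove it. The first open
case is $(d,g)=(11,15)$. In this range we prove the inequality for links lying
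on a quadric (Lemma~\ref{quadric}), and we show that all the values listed in
(b) occur whenever $g=\mu(d-2-\mu)$. For the other links we have only (a) and
Lemma~\ref{plane}.
\end{remark*}

\section{Two consequences of Klein's formula}

For an oriented real algebraic link put $\Delta=d(d-2)/2-\osc(L,O)$. Project $A$
from a generic real point $p$. The image is a nodal curve. Let $h_+$ and $h_-$
be the numbers of its positive and negative crossings (nodes with real
branches), $i$ the number of its non-real nodes, and $F$ the number of its real
flexes. By \cite[\S3 and Lemma~2.1]{MOosc},
$$
   \osc(L,O)\le h_+-h_-+\tfrac12F,\qquad F\le d(d-2)-2(h_++h_-)-2i,
$$
the second inequality being a consequence of Klein's formula. Therefore
\begin{equation}\label{loss}
   \Delta\ge 2h_-+i .
\end{equation}
A node is non-real if and only if the pair of its preimages on $A$ is not
invariant under conjugation. We apply \eqref{loss} twice, first with $p$ close
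to $L$ and then with $p$ close to a multisecant.

\begin{lemma}\label{plane}
If a real plane is transverse to $A$ and meets $L$ in $d-2k$ points, then
$\Delta\ge2(k-1)$.
\end{lemma}

\begin{proof}
Call a plane tangent to $A$ \emph{good} if it is tangent at only one point $q$,
its intersection multiplicity with $A$ at $q$ is $2$, and the tangent line at
$q$ does not meet $A$ again. A general tangent plane is good. The first two
properties follow from biduality, and the third is Kaji's theorem \cite{Kaji} on
smooth non-planar curves in characteristic zero. So the real tangent planes
which are not good form a semi-algebraic subset of dimension at most one in the
dual $\RP^3$. Join the given plane to a good real tangent plane by a path
avoiding this subset, and let $H$ be the first tangent plane on the path. Its
tangency point $q$ is unique, hence real. At most one pair of conjugate points
has merged at $q$, so $H$ meets $A$ transversally in at least $2(k-1)$ non-real
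points.

Choose real affine coordinates in which $H=\{x_3=0\}$, all points of $A\cap H$
are finite, and $A$ is parametrized near $q=0$ by $\gamma(t)=(t,O(t^2),O(t^2))$.
Let $p_\eps=(0,\eps,0)$, and let $\pi_\eps(r)=[r-p_\eps]\in\PP^2$ be the
projection from $p_\eps$. As $\eps\to0$, we have
$$
   \pi_\eps(\gamma(\eps t))\longrightarrow[t:-1:0]
$$
uniformly for $t$ in compact subsets of $\mathbb C$.

Let $z=(z_1,z_2,0)$ be a non-real point of $A\cap H$. Since $H$ is good,
$z_2\ne0$. The projection $\pi_0$ maps the germ $(A,z)$ to a smooth branch which
crosses the line $\{[t:-1:0]\}$ transversally at $t=-z_1/z_2$. Hence, for small
$\eps\ne0$, the image of $(A,z)$ under $\pi_\eps$ crosses the image of $(A,q)$
transversally. This intersection persists when $p_\eps$ is replaced by a nearby
generic real point. Its preimages are close to $q$ and to $z$, so it is a
non-real node. Different points $z$ give different nodes. Thus $i\ge2(k-1)$, and
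we apply \eqref{loss}.
\end{proof}

We parametrize a hyperboloid $Q\cong\PP^1\times\PP^1$ by $r(x,y)=(1,x,y,xy)$,
and call the lines $y=\mathrm{const}$ \emph{horizontal} and the lines
$x=\mathrm{const}$ \emph{vertical}. Exchanging $x$ and $y$ reverses the
orientation of $\RP^3$. So we may assume that two horizontal lines, oriented by
increasing $x$, have linking number $+\frac12$. The sign of a crossing in a
projection is the sign of the linking number of the two oriented tangent lines.
For two points $r_1,r_2$ of a curve on $\R Q$ it is therefore the sign of
\begin{equation}\label{det}
   \det(r_1,\dot r_1,r_2,\dot r_2)
     =\dot x_1\dot x_2\,(y_1-y_2)^2-\dot y_1\dot y_2\,(x_1-x_2)^2 .
\end{equation}

\begin{lemma}\label{quadric}
If $d\ge5$ and $A$ lies on a quadric, then $|\osc(L,O)|\le M(d,g)$.
\end{lemma}

\begin{proof}
A reflection changes the sign of $\osc$, so it is enough to prove that
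$\Delta\ge2\lfloor\mu^2/4\rfloor$. The quadric $Q$ is unique, hence real. Since
it contains $L$, it is an ellipsoid, a hyperboloid, or a cone with real rulings.

On an ellipsoid the principal normal of $L$ always points inside. Hence
$\osc(L,O)=0$, which is enough.

Let $Q$ be a hyperboloid, and let $a$ and $b$ be the degrees of $x$ and $y$ on
$A$. Then $d=a+b$ and $g=(a-1)(b-1)$, so $\mu\le b-1$. A generic real horizontal
line $\ell$ meets $A$ transversally in $b$ points. Suppose that they consist of
$\kappa$ conjugate pairs, $n_+$ real points with $\dot y>0$, and $n_-$ real
points with $\dot y<0$. The projection from a generic point $p_0\in\R\ell$ takes
the germs of $A$ at these points to smooth branches through one point. They are
pairwise transverse, because the tangent planes of $Q$ along $\ell$ are
distinct. So, for a generic real $p$ near $p_0$, any two of the $b$ points give
one node. By \eqref{det}, two real points with the same sign of $\dot y$ give a
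negative crossing. Hence \eqref{loss} yields
\begin{align*}
  \Delta&\ge 2\binom{n_+}2+2\binom{n_-}2+\binom b2-\binom{n_++n_-}2-\kappa\\
        &=\frac{b(b-2)+(n_+-n_-)^2}2\ \ge\ 2\Big\lfloor\frac{(b-1)^2}4\Big\rfloor,
\end{align*}
where we used $b=n_++n_-+2\kappa$ and $n_+-n_-\equiv b\bmod2$.

Let $Q$ be a cone. Since $A$ is smooth, a generic real ruling $\ell$ meets it
transversally in $b=\lfloor d/2\rfloor$ points other than the vertex. Again
$\mu\le b-1$. The projection from a generic $p_0\in\R\ell$ is birational on $A$,
and it takes the $b$ germs to smooth branches with a common tangent. So, for a
generic real $p$ near $p_0$, any two of the germs give at least two nodes. If
the pair of germs is not invariant under conjugation, these nodes are non-real.
If both germs are real, then one of them passes over the other at all their
crossings, so consecutive crossings have opposite signs. In this case there is
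either a negative crossing or a pair of non-real nodes. Thus each pair, except
for at most $\lfloor b/2\rfloor$ conjugate ones, contributes at least $2$ to
$2h_-+i$, and
$\Delta\ge2\binom b2-2\lfloor b/2\rfloor=4\lfloor(b-1)^2/4\rfloor$.
\end{proof}

\section{Curves on a hyperboloid}

For a real meromorphic function $\varphi$ on a real curve, let $c(\varphi)$ be
the number of real critical points of $\varphi$ as a map to $\PP^1$.

\begin{lemma}\label{formula}
Let $C\subset Q$ be a real irreducible curve on the hyperboloid, with
normalization $\tilde C$ of genus $g$. Let $x$ and $y$ have degrees $a\ge1$ and
$b\ge3$ on $\tilde C$, and let all their real critical points be simple. Assume
that either $C$ is smooth, or $b=3$ and all singularities of $C$ are nodes with
real branches. Let $\R\tilde C$ be non-empty and oriented, and let $m$ and $n$
be the degrees of $x,y:\R\tilde C\to\RP^1$. Then, for any signs $s(q)=\pm1$
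assigned to the nodes $q$, there is an oriented real algebraic link of degree
$a+b$ and genus $g$ with
\begin{equation}\label{main}
   2\osc=m^2-n^2+c(y)-c(x)+2\sum_q s(q).
\end{equation}
\end{lemma}

\begin{proof}
If $C$ is smooth, we take $\R C$ itself. Otherwise we separate the nodes in
space. The normal bundle $N$ of the immersion $f:\tilde C\to\PP^3$ fits into
$$
   0\to K_{\tilde C}\otimes f^*\cO(2)\to N\to f^*\cO(2)\to0,
$$
and the first term has no $H^1$. Since $b=3$, we have
$H^1(\cO_C(2))\cong H^2(\cO_Q(-1,2-a))=0$. Consider also the sequence
$$
   0\to\cO_C(2)\to f_*f^*\cO(2)\to\textstyle\bigoplus_q\cO(2)|_q\to0,
$$
whose last map takes the difference of the values on the two branches. Together
they show that $H^1(N)=0$ and that $H^0(N)\to\bigoplus_q\cO(2)|_q$ is onto. When
$H^1(N)=0$, the deformation space of the pair $(\tilde C,f)$ is smooth with
tangent space $H^0(N)$; see \cite{Hor}. It carries a real structure, so each
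real section of $N$ is tangent to a real deformation. The image of the section
in $\cO(2)|_q$ is the relative velocity of the two branches at $q$ in the
direction transverse to $Q$. We can therefore deform $f$ to a nearby real
embedding in which each node $q$ becomes a crossing of sign $s(q)$.

First we compute the self-linking number for the framing by the tangent planes
of $Q$. For a link embedded in $\R Q$ it is the linking number with its shift
off $\R Q$, which is a quadratic form on $H_1(\R Q)$. This form equals $\frac12$
on a horizontal line and $-\frac12$ on a vertical one. The mixed term vanishes,
since the two ways of separating two crossing lines give the linking numbers
$\frac12$ and $-\frac12$. So the form is $(m^2-n^2)/2$. A crossing of sign
$s(q)$ adds $s(q)$ in comparison with the oriented smoothing of the node. Hence
the self-linking number of our link for this framing is
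$(m^2-n^2)/2+\sum s(q)$.

It remains to count the half-turns of the osculating plane relative to the
tangent plane of $Q$. This can be done before the deformation. Along $\R C$,
$$
   \ddot r=\ddot x\,r_x+\ddot y\,r_y+2\dot x\dot y\,r_{xy}.
$$
Since the critical points of $x$ and $y$ are simple, there are no inflection
points, and the two planes coincide exactly at these critical points. Near a
critical point $x_0$ of $y$ take $x$ as the parameter. In the normal frame
$(r_y,r_{xy})$ the vector $\ddot r$ has slope
$2\dot y/\ddot y=2(x-x_0)+\cdots$. So it turns from $r_y$ towards $r_{xy}$,
whatever the sign of $\ddot y$. This is the positive direction: along a
horizontal line the vector $r_y$ makes one half-turn in this direction, and the
framing it defines has self-linking number $+\frac12$. Thus each critical point
of $y$ adds $\frac12$ to the self-linking number. Exchanging $x$ and $y$, we see
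that each critical point of $x$ adds $-\frac12$.
\end{proof}

We shall obtain $C$ by perturbing a union of rulings. Each horizontal line will
be replaced by the graph of a rational function. Call a non-zero real rational
function \emph{admissible} if it vanishes at $\infty$ and all its poles and real
critical points are simple.

\begin{lemma}\label{poles}
For any finite set of admissible functions there is a non-real number $z$, not a
pole of any of them, with the following property. For each function $\rho$ of
the set and each $e\in\{0,2,4\}$ there is a real $u\ne0$ such that
$\rho+u/(x-z)+u/(x-\bar z)$ is admissible and has $c(\rho)+e$ real critical
points.
\end{lemma}

\begin{proof}
Choose $\xi\in\R$ which is neither a pole nor a critical point of any function
of the set. Put $z=\xi+\eta\sqrt{-1}$ with small $\eta>0$, and consider
$$
   \rho(x)+\lambda\,\eta^2\rho'(\xi)\,\frac{x-\xi}{(x-\xi)^2+\eta^2}.
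$$
Outside a fixed neighborhood of $\xi$ this is a small perturbation of $\rho$, so
it has $c(\rho)$ real critical points there, all simple. Its derivative at
$x=\xi+\eta t$ is
$$
   \rho'(\xi+\eta t)+\lambda\rho'(\xi)\,\frac{1-t^2}{(1+t^2)^2}.
$$
This does not vanish if $x$ is close to $\xi$ and $|t|$ is large. For bounded
$t$ its zeros tend to the roots of $t^4+(2-\lambda)t^2+1+\lambda$. For
$\lambda=1,-2,9$ these roots are simple, and respectively $0,2,4$ of them are
real.
\end{proof}

Now fix the following data, where $a\ge1$ and $b\ge3$:
\begin{itemize}
\item distinct numbers $x_1,\dots,x_b$ forming a conjugation-invariant set, with
a sign $\beta_l=\pm1$ for each real $x_l$;
\item admissible functions $\rho_j=\sum_l u_{lj}/(x-x_l)$ and signs
$\alpha_j=\pm1$, $j=1,\dots,a$, such that $\beta_lu_{lj}\ge0$ for real $x_l$ and
$u_{lj}\ne0$ for non-real $x_l$;
\item a sign $s_{lj}=\pm1$ for each pair $(l,j)$ with $u_{lj}=0$.
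\end{itemize}
We allow $u_{lj}=0$ only if $b=3$. Let $\Gamma$ be the bipartite graph in which
$l$ is joined to $j$ when $u_{lj}\ne0$, and let $E$ be the number of its edges.
Let $\nu$ be the number of real $x_l$ such that both signs $\alpha_j$ occur
among the neighbors of $l$. Put
$$
   \tau_j=c(\rho_j)+2\sum_{l:\,u_{lj}=0}s_{lj}.
$$

\begin{lemma}\label{grid}
If $\Gamma$ is connected, there is an oriented real algebraic link of degree
$a+b$ and genus $g=E-a-b+1$ with
\begin{equation}\label{count}
   2\osc=\Big(\sum\alpha_j\Big)^2-\Big(\sum\beta_l\Big)^2-2\nu+\sum\tau_j .
\end{equation}
\end{lemma}

\begin{proof}
Choose distinct real numbers $y_j$ very close to $\alpha_j$, and put
$$
   \sigma_l(y)=\sum_j\frac{\alpha_ju_{lj}}{y-y_j}.
$$
Let $x_l$ be real. If all neighbors of $l$ have the same sign $\alpha_j$, then
all residues of $\sigma_l$ at its poles have the same sign, and $c(\sigma_l)=0$.
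Otherwise $\sigma_l$ has no real critical points near $\pm1$, where terms of one
sign dominate in $\sigma_l'$. Away from $\pm1$ it is close to
$\beta_l\big(u_+/(y-1)-u_-/(y+1)\big)$ with $u_\pm>0$, which has exactly two
critical points, both real and simple. So $c(\sigma_l)=2$ in this case.

We smooth the nodes of the union of the lines $x=x_l$ and $y=y_j$ independently,
as in Brusotti's theorem \cite{Bru}. Let $X=\prod(x-x_l)$, $Y=\prod(y-y_j)$, and
$$
   P_t=X(x)\,Y(y)\Big(1+\sum_{l,j}\frac{t_{lj}}{(x-x_l)(y-y_j)}\Big).
$$
For small $t$ this polynomial has one non-degenerate critical point near
$(x_l,y_j)$, with critical value $X'(x_l)Y'(y_j)\,t_{lj}+O(|t|^2)$. By the
inverse function theorem, for small $\eps>0$ there is a unique small $t$ for
which these values equal $X'(x_l)Y'(y_j)\,\eps\alpha_ju_{lj}$. It satisfies
$t_{lj}=\eps\alpha_ju_{lj}+O(\eps^2)$, and by uniqueness the curve
$C=\{P_t=0\}\subset Q$ is real. The nodes with $u_{lj}=0$ are kept, and they
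have real branches. The other nodes are smoothed. Hence $\tilde C$ consists of
$a+b$ spheres joined by tubes along the edges of $\Gamma$, so it is connected of
genus $g$.

Orient the real lines $y=y_j$ and $x=x_l$ by the signs $\alpha_j$ and $\beta_l$.
A real node is smoothed like the hyperbola
$(x-x_l)(y-y_j)=-\eps\alpha_ju_{lj}$, whose slope has the sign
$\alpha_j\beta_l$. So the smoothing agrees with the orientations, and
$\R\tilde C$ gets an orientation with $m=\sum\alpha_j$ and $n=\sum\beta_l$.

Away from the tubes, $\tilde C$ consists of the graphs
$$
   y=y_j-\eps\alpha_j\rho_j(x)+O(\eps^2),\qquad
   x=x_l-\eps\sigma_l(y)+O(\eps^2).
$$
By the maximum principle these expansions also hold on the branches through the
kept nodes. The poles of $\rho_j$ are simple, so $\rho_j$ has $2\deg\rho_j-2$
critical points away from them, counted with multiplicity. Altogether we obtain
$2E-2a=2g-2+2b$ critical points of $y$ on $\tilde C$. By the Riemann--Hurwitz
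formula there are no others. Hence the real critical points of $y$ are simple
and $c(y)=\sum c(\rho_j)$. In the same way the real critical points of $x$ are
simple, and they come from the functions $\sigma_l$ with real $x_l$. Thus
$c(x)=2\nu$, and Lemma~\ref{formula} applies.
\end{proof}

\section{Proof of the main theorem}

The set $V(d,g)$ is symmetric about zero, so we consider only non-negative
values.

Suppose that $\Delta<2$. By Lemma~\ref{plane}, each generic real plane meets $L$
in at least $d-2$ points. Hence $L$ is an $MW_\lambda$-link and $g\le d-3$. For
a complex orientation $O_c$ we have $\osc(L,O_c)=\pm d(d-2)/2$ by
\cite[Thm.~1]{MOosc}. Any component of $L$ is non-planar, so it has two skew
tangent lines, and therefore crosses itself in some generic projection. The sign
of this crossing does not depend on the orientation, and it is positive by
\eqref{loss}. Applying \eqref{loss} to the mirror image of $(L,O_c)$, we exclude
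the value $-d(d-2)/2$. Let $L'$ be the sublink on which $O$ and $O_c$ differ.
With respect to $O_c$ we then have
$$
   \Delta=\osc(L,O_c)-\osc(L,O)=4\lk(L',L\setminus L')\in2\Z .
$$
So $\Delta=0$, and Part (a) is proved.

For $g\le2d-8$, the bound $|\osc|\le M(d,g)$ follows from (a) and
\cite[Thm.~1]{MOosc}. If $g>d(d-3)/6+1$, then $d\ge7$, and by Halphen's theorem
(see \cite{GP}) each smooth non-planar curve of degree $d$ and genus $g$ lies on
a quadric. The bound then follows from Lemma~\ref{quadric}. In this case we also
have $g=(a-1)(b-1)$ with $a+b=d$ and $a\ge b\ge3$, and $b=3$ means that
$g=2d-8$.

It remains to realize the values. For $g\le d-3$ the value $d(d-2)/2$ is
attained on $MW_\lambda$-links. For all the other values we use
Lemma~\ref{grid}, with the following data.

\smallskip
\emph{Case 1: $0\le g\le d-5$.} Let $b=3$ and $a=d-3$. Take
$(x_1,x_2,x_3)=(-1,0,1)$ with the signs $\beta=(+,-,+)$, and let
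$$
   \rho_1=\frac1{x+1}-\frac\lambda x+\frac1{x-1},\qquad\lambda=1\text{ or }3.
$$
Its critical points are the roots of $x^4+4x^2-1$ or of $x^4-8x^2+3$, so
$\tau_1=2$ or $4$. For the next $g$ functions take $1/(x-1)-1/x$. Each has two
real critical points and one free sign $s_{lj}$, so $\tau_j=0$ or $4$. For the
last $a-1-g\ge1$ functions take $-1/x$. Each has no critical points and two free
signs, so $\tau_j=-4$, $0$ or $4$. Here $E=a+g+2$, and $\nu\le2$ because $x_1$
is a pole of $\rho_1$ only.

\smallskip
\emph{Case 2: $d-4\le g\le2d-8$.} Again let $b=3$ and $a=d-3$. Applied to $1/x$,
Lemma~\ref{poles} gives functions with the poles $0,z,\bar z$ and with $0$, $2$
or $4$ real critical points. Give the pole $0$ the sign $+$, and choose the
first $g-d+5\ge1$ functions $\rho_j$ among these three. For the others take
$1/\big((x-z)(x-\bar z)\big)$, so that $\tau_j=0$ or $4$. Here $E=a+g+2$ and
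$\nu\le1$.

\smallskip
\emph{Case 3: $g=(a-1)(b-1)$, $d=a+b$, $a\ge b\ge4$.} Start from $1/x$ with the
sign $+$ if $b$ is odd, and from $1/(x^2+1)$ if $b$ is even. Repeated use of
Lemma~\ref{poles} gives admissible functions with the same $b$ poles. Their
numbers of real critical points are $0,2,\dots,2b-2$ for odd $b$, and
$2,4,\dots,2b-2$ for even $b$. Choose each $\rho_j$ among them. Here $E=ab$ and
$\nu\le1$.

\smallskip
In each case $\Gamma$ is connected, does not depend on the choices, and gives
the required genus. The number $n=\sum\beta_l$ is $1$ for odd $b$ and $0$ for
even $b$. The sum $\sum\tau_j$ takes all even values from $T$ to $(2b-2)a$,
where $T=0$ for odd $b$ and $T=2a$ for even $b$. This interval has length at
least $4a$.

For each $m=a,a-2,\dots,m_0$, where $m_0\in\{0,1\}$, fix signs with
$\sum\alpha_j=m$, and let $\nu_m$ be the resulting value of $\nu$. By
\eqref{count}, $2\osc$ takes all values congruent to $d$ modulo $2$ in the
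interval
$$
   I_m=\big[\,m^2-n^2-2\nu_m+T,\ \ m^2-n^2-2\nu_m+(2b-2)a\,\big].
$$
Since $\nu_a=0$, the upper end of $I_a$ is
$$
   a^2-n^2+(2b-2)a=d(d-2)-4\lfloor(b-1)^2/4\rfloor .
$$
This equals $d(d-2)-4$ in Cases 1 and 2, and $2M(d,g)$ in Case 3. Since
$0\le\nu_m\le2$, the upper end of $I_m$ exceeds that of $I_{m-2}$ by at most
$4m\le4a$. So the intervals cover everything from the lower end of $I_{m_0}$ to
the upper end of $I_a$. If $b$ is odd, the lower end of $I_{m_0}$ is not
positive, and we are done.

If $b$ is even, we still need the values $0\le2\osc<m_0+2a$. Repeat Case~3
starting from $1/x+1/(x-1)$, with both signs $+$. This function has no real
critical points, so $\sum\tau_j$ takes all even values from $0$ to
$(2b-4)a\ge4a$. For $m=m_0$, formula \eqref{count} becomes
$2\osc=m_0-4-2\nu+\sum\tau_j$ with $\nu\le2$. These values start below zero and
reach at least $m_0+4a-8\ge m_0+2a$. Part (b) is proved.\qed

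\begin{remark}
For $g\le d-3$, the links which maximize $|\osc|$ are singled out by the rigid
isotopy invariant $w_\lambda$. This fails for $g=(a-1)(b-1)$ with $a\ge b\ge3$
in the ranges of Theorem~1(b). Indeed, take all $\alpha_j=1$ in Case~2 or~3. The
various choices of $\rho_j$ differ only in their residues at non-real poles.
These residues can be joined by paths in $\mathbb C\setminus\{0\}$, along which
$C$ stays smooth for small $\eps$. So a link with $\osc=M(d,g)$ is rigidly
isotopic to links with smaller $|\osc|$.
\end{remark}

\end{document}
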